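\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{regularity}[lemma]{Regularity theorem}
\newtheorem{similarity}[lemma]{Similarity principle}
\newtheorem{hopf}[lemma]{Hopf lemma}
\newtheorem{indexformula}[lemma]{Poincar\'e--Hopf formula}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\pa{\partial}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cU{\mathcal U}
\newcommand\cp[1]{\bbC\bbP_{#1}}
\newcommand\tcp{\widetilde{\bbC\bbP}_{2}}
\newcommand\rp[1]{\bbR\bbP^{#1}}
\newcommand\tu{\tilde u}
\newcommand\ho{\operatorname{H}}
\newcommand\ev{\operatorname{ev}}
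\newcommand\ind{\operatorname{ind}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}

\begin{document}
\title[Holomorphic disks on Zoll twistor surfaces]
{On the holomorphic disks bounded by a Zoll twistor surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeBrun and Mason attach to a Zoll projective structure on $\bbS^2$ a totally real surface $P\subset\cp2$ and a family of holomorphic disks with boundary in $P$. We show that every holomorphic disk of degree at most one whose interior misses $P$ belongs to this family, without assuming that it is embedded or immersed. This follows from a degree inequality for curves of any topological type. For Zoll metrics of non-negative curvature and for Zoll metrics of revolution, we also remove the condition on the interior. As an application, we disprove the conjecture of LeBrun and Mason that every totally real Lagrangian surface in the standard homotopy class comes from a Zoll metric.
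\end{abstract}
\maketitle

\section*{Introduction}

The sphere $\bbS^2$ carries an infinite dimensional family of metrics all of whose geodesics are simple and closed. The first non-round examples are the surfaces of revolution of Zoll \cite{Zoll}, and the general small deformation of the round metric was obtained by Guillemin \cite{Guillemin}. LeBrun and Mason \cite{LM02} turned the study of these metrics, and of Zoll projective structures in general, into a problem about holomorphic disks. They embed the space of unoriented geodesics in $\cp2$ as a totally real surface $P\cong\rp2$, which we call the twistor surface. Each point of $\bbS^2$ gives a holomorphic disk with boundary in $P$, and the interiors of these disks foliate $\cp2\setminus P$. Their common class generates $\ho_2(\cp2,P)\cong\bbZ$, and we say that they have degree one.

It is natural to ask whether $P$ bounds any other disk of degree one. Two answers are known. For an arbitrary Zoll projective structure, Rochon \cite{Rochon} proved that a disk in a generating class belongs to the family provided that it is \emph{embedded} and that \emph{its interior misses} $P$. He deduced that the twistor correspondence is injective. Later, LeBrun and Mason \cite{LM10} removed both conditions when $P$ is \emph{docile}, that is, disjoint from a smooth conic and transversal to all of its tangent lines. Embeddedness is essential to Rochon's argument, which rests on an isotopy of the boundary circle. It can also fail in closely related problems, as it does for some of the disks attached to Zoll magnetic systems by Bohr and Paternain \cite{BP}.

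In this paper, we remove the embeddedness hypothesis for all Zoll projective structures. More generally, consider a holomorphic curve $u:\Sigma\to\cp2$ of degree $d$ with boundary in $P$, whose interior meets $P$ transversally at $N$ points. We show in theorem~\ref{thm.1} that either $u$ is a branched cover of a disk of the family, or
\[
 d\ \ge\ 2\chi(\Sigma)-2N+2\tau,
\]
where $\tau\ge0$ counts the interior tangencies of $u$ with the family. Double points and branch points are allowed, on the boundary as well as inside. For a disk with $N=0$, the right-hand side is at least $2$, which gives uniqueness in degree one and excludes all lower degrees. We also deduce that the Zoll family is the only closed two-parameter family of immersed disks of degree one, with no assumption on how the disks meet $P$ or one another (corollary~\ref{cor.2}).

The best possible statement would be that \emph{every} holomorphic disk of degree at most one belongs to the family. In theorem~\ref{thm.2}, we prove this for all Zoll metrics of non-negative curvature and for all Zoll metrics of revolution, without assuming docility. For a general Zoll projective structure, we have been able neither to prove nor to disprove it.

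Our uniqueness result also restricts the image of the twistor correspondence. The twistor surface of a Zoll metric avoids a conic and is Lagrangian for a sign-ambiguous symplectic form on its complement. In the concluding section of \cite{LM02}, it is conjectured that the moduli space of Zoll metrics is connected, and that marked Zoll metrics correspond bijectively to the totally real Lagrangian embeddings homotopic to the standard one. Theorem~\ref{thm.3} shows that the second assertion is false. We exhibit such a surface bounding a disk of degree one whose interior misses the surface and whose boundary has a double point. The question of connectedness is not affected.

To prove the inequality, we project $u$ to $\bbS^2$ along the disks of the family and apply the Poincar\'e--Hopf formula to a line field on $\Sigma$. For the standard $\rp2$, the result is a form of Klein's relation between the singularities of a real plane curve \cite{Klein}, the defect being the number of real inflection points; see Viro \cite{Viro} for a topological proof of that relation. In our setting the curve cannot be doubled, and since $P$ is only smooth, we have no finite list of local models at the boundary. The main step is a maximum principle which gives the boundary contribution a sign regardless.

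Section~\ref{sec.1} collects the standard results we need, and section~\ref{sec.2} describes the twistor correspondence and the projection of a curve to $\bbS^2$. The inequality is proved in section~\ref{sec.3}. Section~\ref{sec.4} is devoted to Zoll metrics and section~\ref{sec.5} to the conjecture of LeBrun and Mason.

\section{Preliminaries}\label{sec.1}

All manifolds, metrics and projective structures are smooth. Let $P\subset\cp2$ be a closed totally real surface. A \textbf{holomorphic curve} in $(\cp2,P)$ is a non-constant continuous map $u:\Sigma\to\cp2$, holomorphic in the interior, with $u(\pa\Sigma)\subset P$. Here $\Sigma$ is a compact connected Riemann surface with non-empty boundary. When $\Sigma$ is the closed unit disk $\bbD$, we speak of a \textbf{holomorphic disk}. Near a point of $\pa\Sigma$, we use a holomorphic coordinate $\zeta$ centered at that point, with $\im\zeta\ge0$.

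\begin{regularity}[\cite{Chirka,ABR}]\label{pre.1}
A holomorphic curve is smooth up to the boundary, and is not constant to infinite order at any boundary point. Thus, in holomorphic coordinates centered at the image $p$ of such a point,
\begin{equation}\label{eq.taylor}
 u(\zeta)=\zeta^a v+O(|\zeta|^{a+1}),\qquad a\ge1,\quad 0\ne v\in T_pP.
\end{equation}
In particular, $du$ has finitely many zeros on $\pa\Sigma$.
\end{regularity}

\begin{similarity}[\cite{Vekua}]\label{pre.2}
A smooth function $w$ with $|w_{\bar\zeta}|\le C|w|$ is locally the product of a holomorphic function and a continuous function without zeros.
\end{similarity}

\begin{hopf}\label{pre.3}
Let $W\subset\bbC$ be a domain whose boundary is of class $\mathcal C^{1,\epsilon}$ near $0\in\pa W$, for some $\epsilon>0$. Let $h\ge0$ be smooth on $W$ with $|\Delta h|\le C(h+|\nabla h|)$. If $h(\eta)=o(|\eta|)$ as $\eta\to0$, then $h\equiv0$.
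\end{hopf}

For a half-disk, this is the usual boundary point lemma combined with the strong maximum principle \cite[\S3.2]{GT}. The general case reduces to it by a conformal map, whose derivative is bounded above and below near $0$ by Kellogg's theorem.

Finally, let $\cG$ be a line field on a compact surface $S$, with finitely many singular points, none on $\pa S$. Suppose that its tangencies with $\pa S$ are quadratic. A tangency is \textbf{interior} if the integral curve through it stays locally in $S$, and \textbf{exterior} otherwise. Let $n_{\rm int}$ and $n_{\rm ext}$ be their numbers.

\begin{indexformula}\label{pre.4}
With indices taken in $\frac12\bbZ$,
\[
 2\chi(S)=2\sum\ind\cG+n_{\rm ext}-n_{\rm int}.
\]
\end{indexformula}

\section{Zoll families and the projection of a curve}\label{sec.2}

We recall what we need from \cite{LM02}, in the formulation of \cite[\S3]{Rochon}. Fix a Zoll projective structure on $\bbS^2$, that is, a projective class of torsion-free connections whose geodesics are embedded circles. Choose an auxiliary conformal structure with local coordinate $z$. The complex lines
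\[
 [\pa_{\bar z}+\mu\,\pa_z],\qquad |\mu|\le1,
\]
form one half of $\bbP T_{\bbC}\bbS^2$. This is a disk bundle $\phi:\tcp\to\bbS^2$ with boundary $\bbP T\bbS^2$, where the real line making an angle $\psi$ with the real axis has $\mu=e^{2i\psi}$. More generally, for $e\in\tcp$ with $\mu\neq0$, we let $\ell(e)\subset T_{\phi(e)}\bbS^2$ be the real line with $e^{2i\psi}=\mu/|\mu|$.

LeBrun and Mason construct a smooth map $\beta:\tcp\to\cp2$ with the following properties.
\begin{itemize}
\item[(i)] It identifies $\tcp$ with the blow-up, in the sense of Melrose, of $\cp2$ along a totally real surface $P\cong\rp2$, the \textbf{twistor surface}. So $\beta$ is a diffeomorphism from the interior onto $\cp2\setminus P$, and $\pa\tcp$ is the bundle of normal directions to $P$.
\item[(ii)] The fibres of the restriction $\nu:\bbP T\bbS^2\to P$ of $\beta$ are the lifted geodesics. We write $\gamma_p=\phi(\nu^{-1}(p))$. The universal cover of $P$ is the space of oriented geodesics.
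\item[(iii)] In the interior, $T^{0,1}$ is spanned by $\pa_{\bar\mu}$ and the horizontal lift of $\pa_{\bar z}+\mu\pa_z$. In particular, $dz-\mu\,d\bar z$ is of type $(1,0)$.
\item[(iv)] Each $D_b=\beta(\phi^{-1}(b))$ is an embedded holomorphic disk whose normal bundle has Maslov index $1$. These disks form the \textbf{Zoll family}.
\end{itemize}

For $0\ne v\in T_pP$, let $e(v)\in\nu^{-1}(p)$ be the normal direction of $Jv$. The inward normal of a holomorphic disk is $J$ times its oriented boundary tangent, so
\begin{equation}\label{eq.ev}
 \nu_*(\pa_\psi)\ \text{is a positive multiple of $v$ at the point } e(v).
\end{equation}

By the Thom isomorphism, $\ho_2(\cp2,P)\cong\ho_2(\tcp,\pa\tcp)$ is freely generated by $[D_b]$. The \textbf{degree} of a holomorphic curve $u$ is the integer $d$ with $[u]=d[D_b]$. It equals the intersection number of $u$ with the surface $Q=\beta(\{\mu=0\})$. Turning a geodesic by $\pi$ about $b$ reverses its orientation, so $\pa D_b$ is not contractible in $P$. Hence a curve of odd degree has a non-contractible boundary component.

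On $\Sigma\setminus u^{-1}(P)$, set $\tu=\beta^{-1}\circ u$. We call $f=\phi\circ\tu$ the \textbf{projection} of $u$, and we write $\mu$ for $\mu\circ\tu$.

\begin{lemma}\label{lem.int}
On each component of $\Sigma\setminus u^{-1}(P)$, the map $f$ is constant or open. In the second case, the zeros of $f_\zeta$ are isolated and of positive order. Away from them, $df$ is invertible, preserves the orientation, and is homotopic through invertible maps to multiplication by $f_\zeta$.
\end{lemma}
\begin{proof}
By (iii), $f_{\bar\zeta}=\mu\overline{f_\zeta}$ with $|\mu|<1$. Thus $f$ is locally quasiregular, hence constant or open. The function $w=f_\zeta$ satisfies $w_{\bar\zeta}=\mu_\zeta\bar w+\mu\overline{w_{\bar\zeta}}$, so the similarity principle applies to it. The homotopy is obtained by scaling $\mu$ to $0$.
\end{proof}

We denote by $\tau\in\{0,1,\dots,\infty\}$ the total order of these zeros. They are the points where $u$ is tangent to a disk of the family or has a branch point.

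\begin{lemma}\label{lem.bdy}
Let $s$ be an oriented parameter on $\pa\Sigma$ and $c=u|_{\pa\Sigma}$. Near a boundary point where $c'\ne0$, the maps $\tu$ and $f$ extend smoothly to $\pa\Sigma$. There $\tu=e(c')$ and $\pa_sf\in\ell(\tu)$.
\end{lemma}
\begin{proof}
In a tubular neighborhood of $P$, the normal component of $u$ is $\im\zeta$ times a smooth vector which represents $Jc'$ on $\pa\Sigma$. This gives the extension and its value. Since $\nu_*(\pa_s\tu)=c'$, \eqref{eq.ev} shows that $\pa_s\tu$ is a combination of $\pa_\psi$ and a vector tangent to the lifted geodesic. It remains to apply $\phi_*$.
\end{proof}

\section{Uniqueness without embeddedness}\label{sec.3}

\begin{theorem}\label{thm.1}
Let $P\subset\cp2$ be the twistor surface of a Zoll projective structure on $\bbS^2$. Let $u:\Sigma\to\cp2$ be a holomorphic curve of degree $d$ in $(\cp2,P)$. Suppose that exactly $N<\infty$ interior points are mapped to $P$, and that $u$ is transversal to $P$ at these points. Then either $u$ is a $d$-sheeted branched cover of a disk of the Zoll family, or
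\begin{equation}\label{eq.main}
 d\ \ge\ 2\chi(\Sigma)-2N+2\tau .
\end{equation}
\end{theorem}

Equality holds for a half of a real conic bounded by the standard $\rp2$. Taking $\Sigma=\bbD$ and $N=0$ gives the following extension of \cite[Theorem~1]{Rochon}.

\begin{corollary}\label{cor.1}
Let $u$ be a holomorphic disk of degree $d\le1$ with $u^{-1}(P)=\pa\bbD$. Then $d=1$ and $u$ is a biholomorphism onto a disk of the Zoll family. In particular, $u$ is an embedding.
\end{corollary}

For families, the condition on the interior can be dropped. By a \textbf{closed two-parameter family} of immersed disks, we mean a smooth bundle of complex disks $\cD$ over a closed connected surface, with a smooth map $\ev:\cD\to\cp2$ restricting on each fibre to an immersed holomorphic disk in $(\cp2,P)$. We require that each non-zero tangent vector of the base induce a non-zero section of the normal bundle of the corresponding disk.

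\begin{corollary}\label{cor.2}
The Zoll family is the only closed two-parameter family of immersed disks of degree one in $(\cp2,P)$.
\end{corollary}
\begin{proof}
The disks are in the class of $D_b$, so their normal bundles have Maslov index $1$. A non-zero holomorphic normal section tangent to $P$ along the boundary therefore has no interior zero, and its only boundary zero is simple. It follows that $\ev$ is a local diffeomorphism in the interior, and that near $\pa\cD$ it lifts to a local diffeomorphism into $\tcp$.

The set $\ev^{-1}(\cp2\setminus P)$ is then connected, and it is a covering space of the simply connected manifold $\cp2\setminus P$. So $\ev$ is injective on it. On the other hand, $\pa\cD$ covers $\pa\tcp$, so the image of any collar of $\pa\cD$ contains a neighborhood of $P$. An interior point mapped to $P$ would thus contradict injectivity. By corollary~\ref{cor.1}, every disk is some $D_b$, and each $D_b$ occurs exactly once.
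\end{proof}

The rest of this section is devoted to the proof of the theorem. The set $\Sigma\setminus u^{-1}(P)$ is connected. If $f\equiv b$ on it, then $u$ is a non-constant holomorphic map $(\Sigma,\pa\Sigma)\to(D_b,\pa D_b)$, hence a branched cover of degree $d\ge1$. \emph{We assume from now on that $f$ is not constant.}

Call a point of $\pa\Sigma$ \textbf{regular} if $c'\ne0$ and $\pa_sf\ne0$ there.

\begin{lemma}\label{lem.dense}
The regular points form an open dense subset of $\pa\Sigma$.
\end{lemma}
\begin{proof}
Openness is clear. If they were not dense, there would be an arc on which $c'\ne0$ and $f\equiv b$. By \eqref{eq.ev}, $u$ maps this arc into $\pa D_b$ preserving the orientation. Near a point of the arc, in suitable holomorphic coordinates, $u$ and $D_b$ are then graphs of holomorphic functions defined on the same side of the same curve and with the same boundary values. They coincide, so $f$ is constant on an open set, contrary to lemma~\ref{lem.int}.
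\end{proof}

At the other boundary points, $f$ need not even be continuous. We will control it through a single coordinate.

\begin{definition}
An \textbf{angular chart} consists of an open set $\cU\subset\cp2\setminus Q$ and a submersion $\theta$ from a neighborhood of $\phi(\beta^{-1}(\cU))$ to $\bbR/2\pi\bbZ$, such that
\begin{itemize}
\item[(a)] $\theta$ maps $\gamma_q$ diffeomorphically onto $\bbR/2\pi\bbZ$ for each $q\in\cU\cap P$;
\item[(b)] $\ker d\theta\ne\ell(e)$ for each $e\in\beta^{-1}(\cU)$.
\end{itemize}
\end{definition}

Every $p\in P$ lies in an angular chart: take for $\theta$ the projection of a tubular neighborhood of $\gamma_p$, and take $\cU$ small.

Fix an angular chart and a point $\zeta_0\in\pa\Sigma$ with $p=u(\zeta_0)\in\cU$. Let $a$ and $v$ be as in \eqref{eq.taylor}. On a small open half-disk centered at $\zeta_0$, choose a real-valued lift $\Theta$ of $\theta\circ f$. Call a real number \textbf{exceptional} if it is congruent modulo $2\pi$ to $\theta(\phi(e(v)))$ or to $\theta(\phi(e(-v)))$. The exceptional numbers form a discrete set.

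\begin{lemma}\label{lem.sector}
Let $t$ be non-exceptional. Every sufficiently small open half-disk centered at $\zeta_0$ is divided by $a-1$ arcs into connected open sectors $V_1,\dots,V_a$ such that, for each $j$:
\begin{itemize}
\item[(i)] $\Theta$ takes no value in $t+2\pi\bbZ$ on $V_j$;
\item[(ii)] there is an exceptional number $t_j$ such that $\Theta-t_j$ takes both signs on $V_j$.
\end{itemize}
In particular, $\Theta$ is bounded near $\zeta_0$.
\end{lemma}
\begin{proof}
For any $t\in\bbR$, the level set $\{\theta\circ\phi=t\}$ meets $\pa\tcp$ transversally along a section of $\nu$. Its image $L_t$ under $\beta$ is therefore, near $p$, a smooth hypersurface with boundary $P$. It is foliated by pieces of disks of the family, so it is Levi-flat. Extend it across $P$ to a smooth hypersurface $\{R_t=0\}$ with $dR_t\ne0$. Since $R_t$ vanishes on $P$, \eqref{eq.taylor} gives
\begin{equation}\label{eq.Rt}
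 R_t\circ u=dR_t(Jv)\,\im\zeta^a+O(|\zeta|^a\im\zeta).
\end{equation}
We have $T_pL_t=T_pP\oplus\bbR Jv_t$, where $\theta(\phi(e(v_t)))=t$. Hence $dR_t(Jv)=0$ if and only if $t$ is exceptional.

Let $t$ be non-exceptional. In polar coordinates, $R_t\circ u/(|\zeta|^{a-1}\im\zeta)$ is smooth. At $|\zeta|=0$, it is a non-zero multiple of $\sin(a\arg\zeta)/\sin(\arg\zeta)$. Its zero set thus consists of $a-1$ arcs tangent to the rays $\arg\zeta=j\pi/a$, $0<j<a$. Let $V_1,\dots,V_a$ be the sectors between them. Then (i) holds.

Now put
\[
 W_j=\Big\{\tfrac{(j-1)\pi}{a}<\arg\zeta<\tfrac{j\pi}{a},\quad |\im\zeta^a|>|\zeta|^{a+\frac12},\quad|\zeta|<\delta\Big\}.
\]
For small $\delta$, we have $W_j\subset V_j$ by \eqref{eq.Rt}. The normal component of $u$ is $(\im\zeta^a)Jv+O(|\zeta|^{a+1})$, so $\tu$ tends to $e_j=e((-1)^{j-1}v)$ as $\zeta\to0$ in $W_j$. Therefore $\Theta$ tends there to an exceptional number $t_j$.

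Write $R=R_{t_j}$. Near $e_j$, the function $R\circ\beta$ is the product of a boundary defining function, of $\theta\circ\phi-t_j$, and of a function without zeros. After decreasing $\delta$ and possibly changing the sign of $R$, the function $h=R\circ u$ has the sign of $\Theta-t_j$ on $W_j$. Moreover, the points of $u(W_j)$ are at distance $O(|R|)$ from $L_{t_j}$. The Levi form of $R$ vanishes on $\ker\pa R$ along $L_{t_j}$. At the points of $u(W_j)$, we thus have
\[
 |\pa\bar\pa R(w,\bar w)|\le C\big(|R|\,|w|^2+|\pa R(w)|\,|w|\big)
\]
for all $(1,0)$-vectors $w$.

The coordinate $\eta=(-1)^{j-1}\zeta^a$ maps $W_j$ onto a domain given near $0$ by $\im\eta>|\eta|^{1+1/(2a)}$. By \eqref{eq.taylor}, $du/d\eta$ is bounded, so $|\Delta h|\le C(|h|+|\nabla h|)$ in this coordinate. Since $t_j$ is exceptional, \eqref{eq.Rt} gives $h=o(|\eta|)$. If $h$ did not take both signs, the Hopf lemma~\ref{pre.3} would give $h\equiv0$. Then $f$ would map $W_j$ into a curve, which is impossible for an open map. This proves (ii).
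\end{proof}

Let $I\subset\pa\Sigma$ be a closed arc with regular endpoints, whose image lies in an angular chart. Push its interior slightly into $\Sigma$ to obtain an arc $\Gamma$, tangent to $\pa\Sigma$ to infinite order at both endpoints. Let $B$ be the union of $\Gamma$, endpoints included, with the open region between $I$ and $\Gamma$. We take $\Gamma$ so close to $I$ that $u(\overline B)$ lies in the chart and $B$ contains none of the $N$ transversal points. Then $\theta\circ f$ has a continuous lift $\Theta:B\to\bbR$.

By lemma~\ref{lem.bdy} and condition (b), $\pa_s\Theta\ne0$ at the endpoints. After a small perturbation of $\Gamma$ away from them, $\Gamma$ avoids the zeros of $df$, and $\Theta|_\Gamma$ is a Morse function with distinct critical values. We call $B$ a \textbf{boundary cell}.

\begin{lemma}[Maximum principle]\label{lem.max}
Let $B$ be a boundary cell and $U$ a component of $\{\Theta>t_0\}\subset B$. Then $\Theta|_U$ attains its supremum at a point of $\Gamma$. The same holds for the infimum on a component of $\{\Theta<t_0\}$.
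\end{lemma}
\begin{proof}
By lemma~\ref{lem.sector}, $m=\sup_U\Theta$ is finite. Take $\zeta_n\in U$ with $\Theta(\zeta_n)\to m$ and $\zeta_n\to\zeta_0\in\overline B$. If $\zeta_0\in B$, then $\zeta_0\in U$. In that case $\zeta_0\in\Gamma$, because $\Theta$ is open in the interior.

Otherwise, $\zeta_0$ is an interior point of $I$. Choose $t\in(t_0,m)$ such that $[t,m)$ contains no number exceptional for $\zeta_0$, and apply lemma~\ref{lem.sector} in a half-disk contained in $B$. The open set $U\cap\{\Theta>t\}$ meets this half-disk, hence some sector $V_j$. By (i), $\Theta>t$ on $V_j$, so $V_j\subset U$. By (ii), the exceptional number $t_j$ satisfies $t<t_j<m$, a contradiction. The proof for the infimum is the same.
\end{proof}

The level curves of $\Theta$ are tangent to $\Gamma$ at the critical points of $\Theta|_\Gamma$. We call such a tangency interior or exterior with reference to the surface obtained by cutting $B$ off $\Sigma$. Thus it is interior exactly when it is a local extremum of $\Theta|_B$.

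\begin{lemma}\label{lem.count}
On the arc $\Gamma$ of a boundary cell, $n_{\rm ext}\le n_{\rm int}$.
\end{lemma}
\begin{proof}
Let $M_+$ and $M_-$ be the numbers of local maxima and local minima of $\Theta|_B$. They all lie on $\Gamma$. Each endpoint is one of them, since $B$ has a cusp there along which $\pa_s\Theta\ne0$. Hence
\[
 M_++M_-=n_{\rm int}+2.
\]
Write $n_{\rm ext}=k_++k_-$, where $k_+$ counts the exterior tangencies which are local minima of $\Theta|_\Gamma$. By symmetry, it suffices to show that $k_+\le M_+-1$.

Let $n(t)$ be the number of components of $\{\Theta>t\}$ plus the number of local maxima of $\Theta|_B$ with value at most $t$. By lemma~\ref{lem.max}, each component contains a local maximum. Therefore $1\le n(t)\le M_+$, and $n$ is non-decreasing.

Let $\zeta_1$ be one of the $k_+$ tangencies, and put $t_1=\Theta(\zeta_1)$. Then $\Theta>t_1$ on both sides of $\zeta_1$ along $\Gamma$, while $\Theta$ decreases as one enters $B$ from $\zeta_1$. By lemma~\ref{lem.max}, the component of $\{\Theta<t_1\}$ so entered reaches $\Gamma$. It thus contains a simple arc through the interior of $B$ from $\zeta_1$ to another point of $\Gamma$. This arc separates the two sides of $\zeta_1$ in the disk $\overline B$, so they lie in different components of $\{\Theta>t_1\}$. For $t<t_1$, they lie in the same component of $\{\Theta>t\}$. Hence $n(t)<n(t_1)$ for all $t<t_1$. The $k_+$ values $t_1$ being distinct, we get $k_+\le M_+-1$.
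\end{proof}

\subsection*{Proof of Theorem~\ref{thm.1}}
Choose the auxiliary conformal structure generically, so that $u$ is transversal to $Q$. By lemma~\ref{lem.dense}, the non-regular boundary points are covered by the interiors of finitely many disjoint closed arcs with regular endpoints, each mapped into an angular chart. Cut a boundary cell off $\Sigma$ along each of them. Remove also a small disk around each of the $N$ transversal points, again inside an angular chart. The resulting surface $S$ has smooth boundary, and
\[
 \chi(S)=\chi(\Sigma)-N.
\]
If the removed disks are small enough, $\theta\circ f$ has no critical point on their boundary circles. Indeed, by transversality, $\tu$ restricted to these circles converges smoothly to a parametrization of a fibre of $\nu$ as the radius tends to zero. In particular, $df$ has no zero on $\pa S$. Let $\tau_S<\infty$ be the total order of its zeros in $S$.

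On $S\setminus\{\mu=0\}$, choose a smooth field of lines $\Lambda(\zeta)\subset T_{f(\zeta)}\bbS^2$, everywhere different from $\ell(\tu(\zeta))$, and equal to the relevant $\ker d\theta$ near each arc $\Gamma$ and each small circle. This is possible by condition (b), since the lines different from a given one form an interval. Set
\[
 \cG=(df)^{-1}(\Lambda).
\]
This is a line field away from the zeros of $\mu$ and of $f_\zeta$. It is transversal to the small circles. It is also defined and transversal to $\pa S$ along what remains of $\pa\Sigma$, because there $\pa_sf$ spans $\ell(\tu)\ne\Lambda$. Its only tangencies with $\pa S$ lie on the arcs $\Gamma$, where $\cG=\ker d\Theta$. So $n_{\rm ext}\le n_{\rm int}$ by lemma~\ref{lem.count}.

Around a singular point, $\Lambda$ is homotopic to $\ell(\tu)$, whose angle is $\frac12\arg\mu$. By lemma~\ref{lem.int}, the index of $\cG$ is half the winding number of $\mu$ minus the order of $f_\zeta$. The winding numbers of $\mu$ add up to $u\cdot Q=d$. Formula~\ref{pre.4} now gives
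\[
 2\chi(\Sigma)-2N=d-2\tau_S+n_{\rm ext}-n_{\rm int}\le d-2\tau_S.
\]
Since $S$ can be chosen to contain any given finite set of zeros of $f_\zeta$, this proves \eqref{eq.main}. \qed

\section{Uniqueness for Zoll metrics}\label{sec.4}

We now make no assumption on how the curve meets $P$.

\begin{theorem}\label{thm.2}
Let $P$ be the twistor surface of a Zoll metric $g$ on $\bbS^2$ with Gauss curvature $K$. Suppose that
\begin{itemize}
\item[(a)] $K\ge0$, or
\item[(b)] $g$ is a metric of revolution.
\end{itemize}
Then every holomorphic disk of degree $d\le1$ in $(\cp2,P)$ is a biholomorphism onto a disk of the Zoll family. If $K>0$ on a dense set, the same is true of every holomorphic curve of degree $d\le1$, whatever its topological type.
\end{theorem}

We use the conformal structure of $g$ to define $\mu$. Then $|\mu|$ is globally defined, and $Q$ is a smooth conic \cite{LM02}. Write $\nabla\pa_z=\omega\otimes\pa_z$ for the Levi-Civita connection. Its connection form on $\bbP T\bbS^2$ is
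\[
 \alpha=d\psi+\im\omega,\qquad d\alpha=-\phi^*(K\,dA).
\]
It vanishes on the fibres of $\nu$. So each $e\in\nu^{-1}(p)$ determines a covector $\alpha_e\in T_p^*P$, and we put
\[
 F(v)=\alpha_{e(v)}(v),\qquad F(0)=0.
\]
By \eqref{eq.ev}, $F(v)>0$ for $v\ne0$. When $K>0$, this is the Finsler metric constructed by Bryant \cite{Bryant} on the space of geodesics.

\begin{lemma}\label{lem.systole}
If $K\ge0$, every non-contractible smooth loop $c$ in $P$ satisfies $\int F(c')\,ds\ge\pi$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq.calib}
 \alpha_e(v)\le F(v)\qquad\text{for all } v\in T_pP,\ e\in\nu^{-1}(p).
\end{equation}
Extend $v\ne0$ to a local vector field and lift it to a vector field $\tilde v$ on $\bbP T\bbS^2$. Let $X$ be a non-vanishing vector field tangent to the fibres of $\nu$, near $\nu^{-1}(p)$. Then
\[
 X\big(\alpha(\tilde v)\big)=d\alpha(X,\tilde v)=-K\,dA(\phi_*X,\phi_*\tilde v).
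\]
By \eqref{eq.ev}, the factor $dA(\phi_*X,\phi_*\tilde v)$ vanishes on $\nu^{-1}(p)$ only at $e(\pm v)$. So $e\mapsto\alpha_e(v)$ is monotone on both arcs joining these two points. Its values there are $F(v)>0$ and $-F(-v)<0$, which proves \eqref{eq.calib}.

Distinct geodesics meet transversally. Their number of common points is therefore constant on the connected space of pairs of distinct points of $P$, so any two of them meet.

Now orient the geodesics $\gamma_{c(s)}$ continuously. As $c$ is not contractible, there are $s_0<s_1$ such that $c(s_0)=c(s_1)=p$, the two orientations of $\gamma_p$ are opposite, and $c(s)\ne p$ in between. For $s_0<s<s_1$, the geodesic $\gamma_{c(s)}$ crosses the Jordan curve $\gamma_p$ in both directions. We can thus follow smoothly a crossing point at which the oriented angle $\sigma(s)$ from $\gamma_{c(s_0)}$ to $\gamma_{c(s)}$ lies in $(0,\pi)$. This angle tends to $0$ at $s_0$ and to $\pi$ at $s_1$.

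Let $E(s)\in\nu^{-1}(c(s))$ be the tangent line of $\gamma_{c(s)}$ at the crossing point. The tangent line of $\gamma_p$ is parallel along $\gamma_p$, so
\[
 \sigma'=\alpha(E')=\alpha_{E}(c')\le F(c').
\]
The result follows by integration.
\end{proof}

\begin{lemma}\label{lem.green}
Suppose that $K\ge0$, and let $u:\Sigma\to\cp2$ be a holomorphic curve of degree $d\le1$. Then $d=1$, $u^{-1}(P)=\pa\Sigma$ and $f^*(K\,dA)=0$.
\end{lemma}
\begin{proof}
The function $\rho=-\log|\mu|$ is continuous and non-negative on $\cp2\setminus Q$, and vanishes exactly on $P$. By property (iii) of section~\ref{sec.2}, the form $d\mu/\mu+\omega-\bar\omega$ is of type $(1,0)$. With the convention $d+id^c=2\pa$, this means that
\begin{equation}\label{eq.rho}
 d^c\rho=-d\arg\mu-2\im\omega,\qquad dd^c\rho=2\phi^*(K\,dA)
\end{equation}
away from $P\cup Q$. Let $h=\rho\circ u$. By lemma~\ref{lem.int}, $h$ is subharmonic where $0<h<\infty$. Being non-negative, it is subharmonic across its zeros as well.

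Since $Q$ is holomorphic, $u^{-1}(Q)$ consists of $d\ge0$ points counted with multiplicity. Let $G$ be the sum of the corresponding positive Green functions of $\Sigma$, so that $h-G$ is bounded. Then $h-G$ extends to a subharmonic function vanishing on $\pa\Sigma$, whence $h\le G$. If $d=0$, this gives $u(\Sigma)\subset P$, so that $u$ is constant. Hence $d=1$.

Suppose that $h\not\equiv G$. Then $G-h$ is positive in the interior. The maximum principle on a collar gives $h\le(1-\epsilon)G$ near $\pa\Sigma$ for some $\epsilon>0$. By lemma~\ref{lem.bdy} and \eqref{eq.rho}, the inward normal derivative of $h$ is $2F(c')$ at all but finitely many boundary points. Therefore
\[
 2\int_{\pa\Sigma}F(c')\,ds\le(1-\epsilon)\int_{\pa\Sigma}\pa_nG\,ds=2\pi(1-\epsilon).
\]
Some boundary component is non-contractible, so this contradicts lemma~\ref{lem.systole}. Thus $h=G$. In particular, $h$ is positive in the interior and harmonic away from its pole, which gives the last two assertions.
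\end{proof}

We turn to metrics of revolution. Up to scale, these have the form
\[
 g=(1+k(\cos r))^2dr^2+\sin^2r\,d\vartheta^2,\qquad 0\le r\le\pi,
\]
with $k$ odd \cite[Corollary 4.16]{Besse}. Their twistor surfaces are studied in the appendix of \cite{LM02}. We derive the few facts that we use.

\begin{lemma}\label{lem.rev}
There are homogeneous coordinates in which rotations act by $[z_0:e^{it}z_1:e^{-it}z_2]$ and $Q=\{z_0^2+z_1z_2=0\}$. The function $\xi=z_1z_2/z_0^2$ maps $P$ onto $[0,\infty]$, and each of its level sets in $P$ is a single orbit. If $b$ lies on the parallel $r\in(0,\pi)$, then $\xi(\pa D_b)=[\cot^2r,\infty]$.
\end{lemma}
\begin{proof}
Rotations act on $\cp2$ by projective transformations, effectively on $P$, and they fix the equator $p_0\in P$. Their weights on $T_{p_0}\cp2=T_{p_0}P\otimes\bbC$ are thus $1$ and $-1$. This gives the form of the action, with $p_0=[1:0:0]$. The conic $Q$ is smooth and invariant, so it takes the stated form after rescaling.

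Consider the function $\kappa([w])=g(w,\pa_\vartheta)^2/g(w,w)$ on $\tcp$, with $g$ extended bilinearly. It is holomorphic on the fibres. It is also annihilated by the horizontal lift of $w$, since $\pa_\vartheta$ is a Killing field. So it descends to a function on $\cp2\setminus Q$ which is continuous, and holomorphic off $P$, hence holomorphic. It has at most a simple pole along $Q$, and by invariance
\[
 \kappa=\frac{Az_0^2+A'z_1z_2}{z_0^2+z_1z_2}.
\]
On $P$, it is the square of Clairaut's constant. It equals $1$ at $p_0$, so $A=1$. It vanishes on the meridians, which are fixed by the half-turn and therefore lie in $\{z_0=0\}$, so $A'=0$. Hence $\kappa=1/(1+\xi)$. To conclude, note that the geodesics with a given $\kappa\in[0,1]$ form one orbit, and that $\kappa$ ranges over $[0,\sin^2r]$ on the geodesics through $b$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm.2}}
In case (a), the statement about disks follows from lemma~\ref{lem.green} and corollary~\ref{cor.1}. If $K>0$ on a dense set, the identity $f^*(K\,dA)=0$ and lemma~\ref{lem.int} force $f$ to be constant. Then $u$ is a cover of degree one of some $D_b$, for any $\Sigma$.

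In case (b), let $u$ be a disk of degree $d\le1$. The conics $\{z_1z_2=tz_0^2\}$ form a pencil with base points $[0:1:0]$ and $[0:0:1]$. Those with $t\notin[0,\infty]$ miss $P$, and they form a connected family containing $Q$. So $u$ meets each of them with total multiplicity $d$.

Suppose first that $u$ lies in a member of the pencil, necessarily with $t\in[0,\infty]$. If $t=0$, the boundary is mapped to $p_0$, which is impossible. Otherwise this member is a smooth conic or the line $\{z_0=0\}$. It is cut by $P$ into two disks, each containing a base point, and $u$ covers at least one of them. Hence $d=1$, and $u$ is a biholomorphism onto that disk. Its interior misses $P$, so corollary~\ref{cor.1} applies.

Suppose now that $\xi\circ u$ is a non-constant meromorphic function. It takes values outside $[0,\infty]$. So $d=1$, the disk avoids the base points, and each value outside $[0,\infty]$ is taken exactly once. Being open, $\xi\circ u$ is then injective in the interior. It maps the interior conformally onto the complement in $\cp1$ of the interval $\xi(u(\pa\bbD))$. The boundary of $u$ is not contractible, while $P\cap\{\xi<\infty\}$ is a disk. Hence this interval is $[\xi_0,\infty]$ for some $\xi_0\in[0,\infty)$.

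If $\xi_0>0$, exactly one of $z_1,z_2$ vanishes, to first order, at the interior point where $\xi\circ u=0$. Which one does will be called the type of $u$. If $\xi_0=0$, neither vanishes in the interior, and there is only one type.

We claim that $\xi_0$ and the type determine $u$ up to rotation and reparametrization. Let $u_1$ be another such disk, parametrized so that $\xi\circ u_1=\xi\circ u$. Put
\[
 q=\frac{(z_1/z_0)\circ u}{(z_1/z_0)\circ u_1},\qquad\text{so that}\qquad
 q^2=\frac{(z_1/z_2)\circ u}{(z_1/z_2)\circ u_1}.
\]
The function $q^2$ is holomorphic and without zeros in the interior. It extends continuously and without zeros to $\pa\bbD$. At a point mapped to $p_0$, this follows from \eqref{eq.taylor}, because both components of a non-zero vector of the invariant totally real plane $T_{p_0}P$ are non-zero. By lemma~\ref{lem.rev}, $u$ and $u_1$ map each boundary point to the same orbit, so $|q|=1$ on $\pa\bbD$. Thus $q$ is a constant of modulus one, which proves the claim.

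There are consequently at most two rotation classes of disks for each $\xi_0>0$, and at most one for $\xi_0=0$. The Zoll family already provides one class for each parallel with $\cot^2r=\xi_0$, that is, two and one respectively. Hence $u$ belongs to it. \qed

\section{The twistor correspondence is not surjective}\label{sec.5}

Let $Q=\{z_0^2+z_1z_2=0\}$, and represent the standard $\rp2$ as the closure of $\{z_2=\bar z_1\}$ in the chart $z_0=1$. In this chart, the sign-ambiguous holomorphic form of \cite{LM02} on $\cp2\setminus Q$ is
\[
 \Upsilon=\pm\frac i2\,\frac{dz_1\wedge dz_2}{(1+z_1z_2)^{3/2}},
\]
and the twistor surfaces of Zoll metrics are Lagrangian for $\im\Upsilon$.

\begin{theorem}\label{thm.3}
There is an embedded totally real surface $P\subset\cp2\setminus Q$, Lagrangian for $\im\Upsilon$ and isotopic to the standard $\rp2$ through such surfaces, which is not the twistor surface of any Zoll projective structure on $\bbS^2$.
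\end{theorem}
\begin{proof}
Fix a smooth function $\varphi\le0$, not identically zero, with compact support in $(1,\infty)$. For $t\ge0$, let $P_t$ be the closure of
\[
 \Big\{\big(\sqrt\xi\,e^{t\varphi(\xi)+i\sigma},\ \sqrt\xi\,e^{-t\varphi(\xi)-i\sigma}\big)\ :\ \xi\ge0,\ \sigma\in\bbR\Big\}.
\]
This is an isotopy of embedded surfaces starting at $\rp2$, supported in a compact annulus. We have $z_1z_2=\xi\ge0$ on this annulus, so $P_t$ misses $Q$. There
\[
 dz_1\wedge dz_2=\frac{dz_1}{z_1}\wedge d\xi=i\,d\sigma\wedge d\xi .
\]
Thus $\Upsilon$ restricts to a real form without zeros, and $P_t$ is totally real and Lagrangian.

Let $H$ be the holomorphic function on $\bbD$, smooth up to the boundary, with
\[
 \re H(e^{i\vartheta})=\varphi\big(\sec^2(\vartheta/2)\big),\qquad H(0)\in\bbR.
\]
Then $\re H\le0$ and $H(\bar\zeta)=\overline{H(\zeta)}$. Define
\[
 u_t(\zeta)=\big[\,1+\zeta:2\zeta e^{tH(\zeta)}:2e^{-tH(\zeta)}\,\big].
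\]
For $|\vartheta|<\pi$, the point $u_t(e^{i\vartheta})$ lies on $P_t$, with parameters
\[
 \xi=\sec^2(\vartheta/2),\qquad \sigma_t(\vartheta)=\vartheta/2+t\im H(e^{i\vartheta}).
\]
So $u_t$ is a holomorphic disk in $(\cp2,P_t)$. Since $u_0$ is half of a real line, $[u_t]$ generates $\ho_2(\cp2,P_t)$.

The interior of $u_t$ misses $P_t$. Indeed, for $|\zeta|<1$, we have $z_1z_2=4\zeta/(1+\zeta)^2\notin[1,\infty)$. The points of $P_t$ with $\xi<1$ satisfy $|z_1|=|z_2|$, whereas $|z_1/z_2|=|\zeta|e^{2t\re H}<1$ in the interior of the disk.

Finally, $\sigma_t$ is odd and $\im H\not\equiv0$ on the circle. For large $t$, there is therefore some $\vartheta\in(0,\pi)$ with $\sigma_t(\vartheta)=\pm\pi$. Then $u_t(e^{i\vartheta})=u_t(e^{-i\vartheta})$, so $u_t$ is not an embedding. By corollary~\ref{cor.1}, $P_t$ is not a twistor surface.
\end{proof}

\end{document}
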